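# A self-dual cone identity and a short proof of Hirose's theorem on normalized Shintani L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirose proved that a Hecke L-function of a totally real field of degree $n$, modified at two primes, is the diagonal of an entire function of $n$ variables with its own functional equation. We give a short proof of the full theorem. His theory of dual fans is replaced by one finite identity between signs, which is visibly symmetric under duality. The proof also shows that regularity for the given fan alone suffices, which answers a question of Hirose.

## 1. Introduction

The function in Hirose's theorem [H, Theorem 4.13] is built from a *fundamental domain fan* $D$. Its functional equation involves the dual fan $D^*$. The main difficulty is to identify both diagonals with Hecke L-functions.

**Previous work.** Hirose and Sato [HS] proved the functional equation for a single cone. The only proof of the full theorem that I know is in [H]. It uses "conical systems", barycentric subdivision, a shuffle identity and group homology to show that $D^*$ is again a fundamental domain fan [H, §3]. It also imports Hill's cocycle relation [Hi] and the existence of special units whose cones tile an orthant [H, Theorem 4.5].

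The signed fundamental domains of [DF] and [CDG] make special units unnecessary. The closest work to ours is that of Colmez [C, (0.4), Theorems 0.5 and 0.7]. He uses the kernel $\kappa$ of §3, and obtains its unit-sum identity for suitable fans by Fourier transforming a series for $1/\mathrm N(z)$. Working almost everywhere, with Borel–Cantelli estimates, he unfolds this identity to a one-variable integral formula for characters of finite order.

**What is new.**

1. We prove the unit-sum identity directly, as a finite sum at pairs of points of the field, for every fundamental domain fan (Proposition 5). Exchanging the two points gives the identity for $D^*$. Hirose's duality theory, including his Theorem 3.22, is therefore not needed.
2. We take one point in the support of the test function $\Phi$ and the other in the support of $\widehat\Phi$. Convergence then follows from a one-line inequality.
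3. We obtain Theorem B below. For $D$, this is the statement left open in [H, Remark 4.11]. It also makes the exceptional primes in Hirose's theorem explicit.

**Borrowed ideas.** The kernel and the unfolding appear in [C]. Flipping the edges of a cone goes back to Lawrence and Varchenko, and a similar function with the same symmetry occurs in [GKM, Appendix A]. Lemmas 1–3 are known, from [Hi], [DF] and [H] respectively, and the degree argument for Lemma 2 is that of [DF]. We include their proofs. Section 4 follows the strategy of [HS] and [H], and the smoothing at a prime is due to Cassou-Noguès [CN].

Apart from textbook number theory, Fourier analysis and the Brouwer degree, we quote only the local formulas (2) and (10) from Tate's thesis.

## 2. Definitions and statements

Let $K$ be totally real of degree $n$, with ring of integers $O$, different $\mathfrak d$, and group of totally positive units $E$. Embed $K$ in the ring $\mathbb R^n$, so that the scalar product $\langle x,y\rangle$ restricts to $\operatorname{Tr}(xy)$. Put $e(z)=e^{2\pi iz}$ and $\Gamma_{\mathbb R}(z)=\pi^{-z/2}\Gamma(z/2)$. For $s\in\mathbb C^n$ and $\sigma\in\{0,1\}^n$, put
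$$|t|^s=\prod_\mu|t_\mu|^{s_\mu},\quad \operatorname{sgn}(t)^\sigma=\prod_\mu(\operatorname{sgn}t_\mu)^{\sigma_\mu},\quad \Gamma_\sigma(s)=\prod_\mu\Gamma_{\mathbb R}(s_\mu+\sigma_\mu),\quad |\sigma|=\sum_\mu\sigma_\mu .$$
We write $1$ also for $(1,\dots,1)$.

### Fans

A *cone* is a symbol $\Lambda=[u_1,\dots,u_n]$ with generators $u_j\in K^\times$. A *fan* is an integer combination of cones. The group $K^\times$ acts on fans by multiplying the generators.

A cone is *simple* if the $u_j$ form a basis. In that case $w_1,\dots,w_n\in K$ always denotes the dual basis, and
$$\Lambda^*=[w_1,\dots,w_n],\qquad \mathfrak c_\Lambda=\operatorname{sgn}\det(u)\cdot\mathbf 1_{\mathbb R_{>0}u_1+\dots+\mathbb R_{>0}u_n}.$$
Every object attached to simple cones is defined to be zero on the other cones, and is extended linearly to fans.

On symbols of any length, let $\partial[u_0,\dots,u_m]=\sum_j(-1)^j[u_0,\dots,\widehat{u_j},\dots,u_m]$. Write $\equiv$ for congruence of fans modulo the subgroup generated by $\ker\partial$, the non-simple cones, and the fans $\varepsilon\Lambda-\Lambda$ with $\varepsilon\in E$.

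For independent units $\eta=(\eta_1,\dots,\eta_{n-1})$ in $E$, put
$$Z(\eta)=\sum_{\pi\in S_{n-1}}\operatorname{sgn}(\pi)\,[1,\ \eta_{\pi(1)},\ \eta_{\pi(1)}\eta_{\pi(2)},\ \dots,\ \eta_{\pi(1)}\cdots\eta_{\pi(n-1)}],$$
$$\omega(\eta)=\operatorname{sgn}\det(1,\log\eta_1,\dots,\log\eta_{n-1}).$$
A *fundamental domain fan* is a fan $D\equiv Z(\eta)$, where $\eta$ is a basis of $E$ with $\omega(\eta)=1$.

(Hirose orients $\eta$ like a family $\eta'$ for which $\mathfrak c_{Z(\eta')}$ is, up to walls, the indicator of a fundamental domain for $\langle\eta'\rangle$. Lemma 2 gives $\omega(\eta')=1$, so the conventions agree.)

### Normalized Shintani L-functions

Let $\mathbb A_f$ be the finite adeles of $\mathbb Q$. A *test function* is a locally constant, compactly supported function $\Phi$ on $K\otimes\mathbb A_f$. It is determined by its restriction to $K$, which is supported on a lattice and periodic under a lattice. The Fourier transforms are
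$$\widehat G(y)=\int_{\mathbb R^n}G(t)e(-\langle t,y\rangle)\,dt,\qquad \widehat\Phi(y)=\int_{K\otimes\mathbb A_f}\Phi(x)\psi(\langle x,y\rangle)\,dx .$$
Here $\psi$ is the character $e(\cdot)$ of $\mathbb A_f/\widehat{\mathbb Z}=\mathbb Q/\mathbb Z$, and the closure of a lattice $L\subset K$ has measure $1/\operatorname{covol}(L)$.

We call $\Phi$ *regular* for a fan $B$ if, for every simple cone of $B$ and every $j$:

* **(P1)** $\Phi(x)=0$ whenever $\langle x,w_j\rangle=0$;
* **(P2)** $\int_{\mathbb A_f}\Phi(x+au_j)\,da=0$ for all $x$.

For a simple cone $\Lambda$, let $G_{\Phi,\Lambda}(t)$ be the meromorphic continuation of
$$\sum_{x\in K}\Phi(x)\,\mathfrak c_\Lambda(x)\,e^{-2\pi\langle x,t\rangle}\qquad(\text{all }\langle t,u_j\rangle>0),$$
which is a finite sum of products of geometric series. If $\Phi$ is regular for $B$, then $G_{\Phi,B}$ is a Schwartz function (Lemma 6). For $\operatorname{Re}s_\mu>0$ we set
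$$L_\sigma(s,\Phi,B)=\prod_\mu\frac{(2\pi)^{s_\mu}}{\Gamma(s_\mu)}\int_{\mathbb R^n}G_{\Phi,B}(t)\operatorname{sgn}(t)^{1-\sigma}|t|^{s-1}\,dt. \tag{1}$$

### Hecke characters

Let $\chi$ be a Hecke character of conductor $\mathfrak m$, with $\chi_\infty(t)=\operatorname{sgn}(t)^\sigma|t|^h$ and $h\in(i\mathbb R)^n$. Write $\chi(\mathfrak a)$ for its value on an ideal prime to $\mathfrak m$. For an ideal class $C$, let $L(z,\chi,C)=\sum\chi(\mathfrak a)\mathrm N\mathfrak a^{-z}$, summed over the integral ideals in $C$ prime to $\mathfrak m$.

Let $\Phi_\chi$ be the product of the local functions $\mathbf 1_{O_v}$ for $v\nmid\mathfrak m$ and $\chi_v^{-1}\mathbf 1_{O_v^\times}$ for $v\mid\mathfrak m$. If the finite idele $\beta$ generates the fractional ideal $\mathfrak b$, put $\Phi_{\chi,\mathfrak b}(x)=\chi(\beta)\Phi_\chi(\beta x)$. For $f=\sum n_j\mathfrak b_j$ in the complex group ring of fractional ideals, put
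$$\Phi_{\chi,f}=\sum n_j\Phi_{\chi,\mathfrak b_j},\qquad f'=\sum n_j\,\mathrm N(\mathfrak b_j)\,\mathfrak{md}\mathfrak b_j^{-1},$$
$$c(f,z)=\sum n_j\mathrm N(\mathfrak b_j)^z,\qquad L(z,\chi,f)=\sum n_j\mathrm N(\mathfrak b_j)^zL(z,\chi,[\mathfrak b_j]).$$

The local Gauss sum formulas [T, §2.5] say that $\widehat\Phi_\chi=k(\chi)\Phi_{\chi^{-1},\mathfrak{md}}$ for a constant $k(\chi)\ne0$. The substitution $x\mapsto\beta^{-1}x$ then gives
$$\widehat\Phi_{\chi,f}=k(\chi)\,\Phi_{\chi^{-1},f'}. \tag{2}$$
When $\Phi_{\chi,f}$ is regular for $B$, define
$$F_{\chi,f,B}(s)=[O^\times:E]^{-1}L_\sigma(s+h,\Phi_{\chi,f},B).$$

### The results

**Theorem A (Hirose's theorem, with explicit exceptional primes).** *Let $D$ be a fundamental domain fan and $\mathfrak b$ an ideal in the class $C$. Let $S$ be the finite set of rational primes lying below the prime factors of $\mathfrak b$, $\mathfrak m$, $\mathfrak d$, and of the ideals $(u_j)$, $(w_j)$ for the simple cones of $D$. Let $\mathfrak p,\mathfrak q$ be prime ideals whose norms are distinct primes $p,q\notin S$. Put*
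$$\gamma=(1-p\chi(\mathfrak p)\mathfrak p^{-1})(1-\chi(\mathfrak q)^{-1}\mathfrak q),\qquad f=\gamma\mathfrak b .$$
*Then the following hold.*

1. *$\Phi_{\chi,f}$ is regular for $D$, and $\Phi_{\chi^{-1},f'}$ is regular for $D^*$.*
2. *$F=F_{\chi,f,D}$ and $F^*=F_{\chi^{-1},f',D^*}$ are entire on $\mathbb C^n$.*
3. *$\Gamma_\sigma(s+h)F(s)=i^{-|\sigma|}k(\chi)\,\Gamma_\sigma(1-s-h)F^*(1-s)$.*
4. *$F$ vanishes on the hyperplane $s_\mu+h_\mu=m$ for every integer $m\le0$ with $m\equiv\sigma_\mu\pmod 2$.*
5. *$F(z,\dots,z)=L(z,\chi,f)$ and $F^*(z,\dots,z)=L(z,\chi^{-1},f')$.*
6. *If $\mathfrak p$ and $\mathfrak q$ are principal, these diagonals are $c(f,z)L(z,\chi,C)$ and $c(f',z)L(z,\chi^{-1},[\mathfrak{md}]C^{-1})$.*

This statement corrects misprints in [H]: the constant written there as $i_\chi$ is $i^{-|\sigma|}$, and we have adjusted the sign of $h_\mu$ in item 4 and the argument of $c(f',\cdot)$ in item 6.

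**Theorem B.** *Let $D$ be a fundamental domain fan, let $B=D$ or $B=D^*$, and let $\Phi$ be regular for $B$. Suppose that $s\in\mathbb C^n$ has all $\operatorname{Re}s_\mu>1$, and that $\Phi(\varepsilon x)=|\varepsilon|^s\Phi(x)$ for all $\varepsilon\in E$. Then, for every $\sigma$,*
$$L_\sigma(s,\Phi,B)=\sum_{x\in K^\times/E}\Phi(x)\operatorname{sgn}(x)^\sigma|x|^{-s}.$$

## 3. The cone identity

For a simple cone $\Lambda$ and $x,y\in\mathbb R^n$, define
$$\kappa_\Lambda(x,y)=\operatorname{sgn}\det(u)\prod_j\frac{\operatorname{sgn}\langle x,w_j\rangle+\operatorname{sgn}\langle y,u_j\rangle}{2},\qquad \kappa_0(x,y)=\prod_\mu\frac{\operatorname{sgn}x_\mu+\operatorname{sgn}y_\mu}{2}.$$
Directly from the definition,
$$\kappa_{\Lambda^*}(x,y)=\kappa_\Lambda(y,x),\qquad \kappa_{\varepsilon\Lambda}(x,y)=\kappa_\Lambda(\varepsilon^{-1}x,\varepsilon y)\quad(\varepsilon\in E). \tag{3}$$
Since $\langle x,y\rangle=\sum_j\langle x,w_j\rangle\langle y,u_j\rangle$, we also have
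$$\kappa_\Lambda(x,y)\ne0\ \Longrightarrow\ \langle x,y\rangle=\sum_j|\langle x,w_j\rangle|\,|\langle y,u_j\rangle|. \tag{4}$$

Call $x\in\mathbb R^n$ *generic* if $\langle x,a\rangle\neq0$ for all $a\in K^\times$. Generic points are dense, and lie in no proper subspace spanned by elements of $K$. If $x$ is generic and all $\langle y,u_j\rangle>0$, then $\kappa_\Lambda(x,y)=\mathfrak c_\Lambda(x)$.

**Lemma 1.** *Let $u_0,\dots,u_n\in K^\times$. If $x$ is generic and all $\langle y,u_j\rangle\ne0$, then $\kappa_{\partial[u_0,\dots,u_n]}(x,y)=0$.*

*Proof.* Negating a generator does not change $\kappa$, so we may assume that all $\langle y,u_j\rangle>0$. Let $\Lambda_j$ be the cone omitting $u_j$, and put $d_j=(-1)^j\det\Lambda_j$. We must show that $\sum\operatorname{sgn}d_j=0$, where the sum is over the $j$ for which $x$ lies in the open cone $\Lambda_j$. We may assume $d\neq0$.

By Cramer's rule $\sum d_ju_j=0$, and the solutions of $x=\sum a_ju_j$ form a line with direction $d$. Pairing with $y$ shows that $d$ has entries of both signs. Hence the nonnegative solutions form a compact segment, possibly empty.

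Since $x$ is generic, a solution has at most one zero coordinate $a_j$, and then $d_j\ne0$. So the indices in the sum are those of the coordinates vanishing at the ends of the segment. One end has $d_j>0$ and the other has $d_j<0$. ∎

**Lemma 2.** *For generic $x\in\mathbb R_{>0}^n$, we have $\sum_{\varepsilon\in\langle\eta\rangle}\mathfrak c_{\varepsilon Z(\eta)}(x)=\omega(\eta)$.*

*Proof.* Triangulate $\mathbb R^{n-1}$ by the simplices $\Delta_{m,\pi}$ with vertices
$$m,\quad m+\mathbf e_{\pi(1)},\quad m+\mathbf e_{\pi(1)}+\mathbf e_{\pi(2)},\ \dots\qquad(m\in\mathbb Z^{n-1},\ \pi\in S_{n-1}).$$
Let $v:\mathbb R^{n-1}\to\mathbb R^n_{>0}$ be affine on each simplex, with $v(m)=\eta^m=\prod\eta_i^{m_i}$. Then $v(z+m)=\eta^mv(z)$. So the map $H(r,z)=\log(e^rv(z))$ from $\mathbb R\times\mathbb R^{n-1}$ to $\mathbb R^n$ differs by a bounded function from the linear isomorphism $(r,z)\mapsto r\cdot1+\sum z_i\log\eta_i$. The straight-line homotopy between them is proper, so $H$ has degree $\omega(\eta)$.

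Let $v_1,\dots,v_n$ be the values of $v$ at the vertices of $\Delta_{m,\pi}$. On this simplex $\partial v/\partial z_{\pi(j)}=v_{j+1}-v_j$. Hence $e^rv(z)$ has Jacobian $e^{nr}\operatorname{sgn}(\pi)\det(v_1,\dots,v_n)$. It maps $\mathbb R\times\operatorname{int}\Delta_{m,\pi}$ onto $\sum\mathbb R_{>0}v_j$, bijectively if the $v_j$ are independent. A generic $x$ has preimages only in these nondegenerate open pieces. The sum in the lemma therefore counts the points of $H^{-1}(\log x)$ with their signs, and equals the degree. ∎

**Lemma 3.** *We have $aZ(\eta)\equiv Z(\eta)$ for every $a\in K^\times$.*

*Proof.* This is clear for $n=1$, so let $n\geq2$ and $Z=Z(\eta)$. In $\partial Z$, the faces omitting an inner generator cancel in pairs, under adjacent transpositions. The first face for $\pi$ is $\eta_{\pi(1)}$ times the last face for the permutation $(\pi(2),\dots,\pi(n-1),\pi(1))$, and the two have opposite signs. Thus $\partial Z$ is a sum of terms $\varepsilon A-A$ with $\varepsilon\in E$.

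The usual prism operator
$$P[u_1,\dots,u_m]=\sum_j(-1)^{j-1}[u_1,\dots,u_j,au_j,\dots,au_m]$$
commutes with $E$ and satisfies $\partial P+P\partial=a-\mathrm{id}$. Hence $aZ-Z=\partial PZ+P\partial Z\equiv0$. ∎

**Lemma 4.**

(a) *Let $\mathfrak q$ be a prime ideal whose norm is a prime $q$ unramified in $K$. If $z\in K\otimes\mathbb Q_q$ has valuation $-1$ at $\mathfrak q$ and is integral at the other primes above $q$, then $\operatorname{Tr}z\ne0$.*

(b) *For finite $U\subset K^\times$, the points $y\in K$ with $\langle\varepsilon y,u\rangle\ne0$ for all $\varepsilon\in E$ and $u\in U$ are dense in $\mathbb R^n$.*

*Proof.* (a) We have $K_{\mathfrak q}=\mathbb Q_q$ and $\operatorname{Tr}z\in z_{\mathfrak q}+\mathbb Z_q$.

(b) Choose such a $\mathfrak q$ so that every $u\in U$ is a unit above $q$. The points $y\in K$ with the valuations in (a) are dense by weak approximation. Apply (a) to $z=\varepsilon yu$. ∎

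Call $(x,y)\in K^\times\times K^\times$ *admissible* for a fan $B$ if $\langle\varepsilon x,w_j\rangle\ne0$ and $\langle\varepsilon y,u_j\rangle\ne0$ for all $\varepsilon\in E$, all simple cones of $B$, and all $j$.

**Proposition 5.** *Let $D$ be a fundamental domain fan, and let $B=D$ or $B=D^*$. If $(x,y)$ is admissible for $B$, then*
$$\sum_{\varepsilon\in E}\kappa_B(\varepsilon^{-1}x,\varepsilon y)=\kappa_0(x,y), \tag{5}$$
*and only finitely many terms are nonzero.*

*Proof.* By (3), the assertion for $(D^*,x,y)$ is the assertion for $(D,y,x)$. So let $B=D\equiv Z=Z(\eta)$. For any fan $A$, write $T_A(x,y)=\sum_\varepsilon\kappa_A(\varepsilon^{-1}x,\varepsilon y)$.

*Step 1: finiteness.* Let $\Lambda$ be simple, and suppose that $y\in K$ has all $\langle\varepsilon y,u_j\rangle\neq0$. These numbers are rationals with bounded denominators, so they are bounded away from $0$. By (4), there is $\delta>0$ such that, for all $x\in\mathbb R^n$ and $\varepsilon\in E$,
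$$\kappa_\Lambda(\varepsilon^{-1}x,\varepsilon y)\ne0\ \Longrightarrow\ \langle x,y\rangle\ge\delta\,\|\varepsilon^{-1}x\|.$$
Since $E$ lies in the lattice $O$, the sum $T_\Lambda(\cdot,y)$ is locally finite on $(\mathbb R^\times)^n$. Symmetrically, $T_\Lambda(x,\cdot)$ is locally finite there if $x\in K$ has all $\langle\varepsilon x,w_j\rangle\neq0$.

*Step 2: moving the points.* Choose $a\in K^\times$ in the orthant of $y$. We have $\ker\partial=\operatorname{im}\partial$, as one sees by prefixing a fixed generator to every symbol. So Lemma 3 gives a relation
$$D=aZ+\partial A_0+\sum_{i=1}^m(\varepsilon_iA_i-A_i)+(\text{non-simple cones}),\qquad\varepsilon_i\in E. \tag{6}$$
Let $U$ be the finite set of generators occurring in $D,aZ,A_0,\dots,A_m$.

By admissibility, each term of (5) is constant near $(x,y)$, and so is $\kappa_0$. By Step 1 we may move $y$ slightly without changing either side. By Lemma 4(b), we may thus assume that $y\in K$ satisfies $\langle\varepsilon y,u\rangle\ne0$ for all $\varepsilon\in E$ and $u\in U$. Keeping this $y$ fixed and using Step 1 again, we may move $x$ slightly to a generic point of $(\mathbb R^\times)^n$.

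*Step 3: evaluation.* Now $T_\Lambda(x,y)$ is a finite sum for every cone with generators in $EU$. It vanishes for non-simple cones. By (3) we have $T_{\varepsilon\Lambda}(x,y)=T_\Lambda(x,y)$, and by Lemma 1 we have $T_{\partial A_0}(x,y)=0$. So (6) gives $T_D(x,y)=T_{aZ}(x,y)$.

Every generator of $\varepsilon aZ$ lies in the orthant of $y$, and so pairs positively with $y$. Therefore
$$T_{aZ}(x,y)=\sum_\varepsilon\mathfrak c_{\varepsilon aZ}(x)=\operatorname{sgn}\mathrm N(a)\sum_\varepsilon\mathfrak c_{\varepsilon Z}(x/a).$$
If $x$ lies in the orthant of $y$, this equals $\operatorname{sgn}\mathrm N(y)$ by Lemma 2. Otherwise every term is zero. In both cases it equals $\kappa_0(x,y)$. ∎

## 4. The functional equation

Put $\theta_B(x,t)=\kappa_B(x,t)e^{-2\pi\langle x,t\rangle}$ and $\theta_0(x,t)=\kappa_0(x,t)e^{-2\pi\langle x,t\rangle}$.

**Lemma 6.** *Let $\Phi$ be regular for a fan $B$. Then $G_{\Phi,B}$ is a Schwartz function, $\widehat\Phi$ is regular for $B^*$, and*
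$$\widehat G_{\Phi,B}=i^{-n}G_{\widehat\Phi,B^*}. \tag{7}$$
*If $\langle t,u_j\rangle\ne0$ for all generators of the simple cones of $B$, then*
$$G_{\Phi,B}(t)=\sum_{x\in K}\Phi(x)\,\theta_B(x,t). \tag{8}$$

*Proof.* We begin with one variable. Let $R$ be the space of test functions $\varphi$ on $\mathbb A_f$ with $\varphi(0)=\int\varphi=0$. It is stable under the Fourier transform. Given $\varphi\in R$, choose an integer $\ell\geq1$ such that $\varphi|_{\mathbb Q}$ is supported on $\ell^{-1}\mathbb Z$ and has period $\ell$. The same then holds for $\widehat\varphi$, and
$$\widehat\varphi(\xi)=\ell^{-1}\sum_{0<x<\ell}\varphi(x)e(x\xi)\qquad(\xi\in\ell^{-1}\mathbb Z).$$
The continuation of $\sum_{x>0}\varphi(x)e^{-2\pi xt}$ is
$$g_\varphi(t)=\sum_{0<x<\ell}\varphi(x)\frac{e^{-2\pi xt}}{1-e^{-2\pi\ell t}}.$$
There is no pole at $0$, because $\int\varphi=0$. So $g_\varphi$ is holomorphic in the strip $|\operatorname{Im}t|<1/\ell$, and it decays exponentially at both ends of the strip. By Cauchy's estimates it is a Schwartz function.

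Expanding the geometric series separately for $t>0$ and $t<0$ gives
$$g_\varphi(t)=\sum_{x\in\mathbb Q}\varphi(x)\vartheta(x,t),\qquad \vartheta(x,t)=\tfrac12(\operatorname{sgn}x+\operatorname{sgn}t)e^{-2\pi xt}. \tag{9}$$
If $\ell\mid M$, the part of this sum with $|x|\le M$ equals $(1-e^{-2\pi M|t|})g_\varphi(t)$. Apply this to $\widehat\varphi$. Dominated convergence gives, for real $t\ne0$,
$$\int_{\mathbb R} g_{\widehat\varphi}(z)e(tz)\,dz=\lim_{M\to\infty}\sum_{0<|\xi|\le M}\widehat\varphi(\xi)\int_{\mathbb R}\vartheta(\xi,z)e(tz)\,dz=\lim_{M\to\infty}\sum_{|\xi|\le M}\frac{i\,\widehat\varphi(\xi)}{2\pi(t+i\xi)}.$$
On the other hand, on the interval $0<x<\ell$ we have the Fourier series
$$\frac{e^{-2\pi xt}}{1-e^{-2\pi\ell t}}=\lim_{M\to\infty}\frac1\ell\sum_{\xi\in\ell^{-1}\mathbb Z,\ |\xi|\le M}\frac{e(x\xi)}{2\pi(t+i\xi)}.$$
Multiplying by $\varphi(x)$ and summing shows that the preceding limit is $ig_\varphi(t)$. By Fourier inversion, $\widehat{g_\varphi}=i^{-1}g_{\widehat\varphi}$.

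In general we may assume that $B$ is one simple cone. In the coordinates $\langle x,w_j\rangle$, the space of test functions is the $n$-th tensor power of the one-variable space. Conditions (P1) and (P2) cut out $R^{\otimes n}$. So we may assume that $\Phi(x)=\prod_j\varphi_j(\langle x,w_j\rangle)$ with $\varphi_j\in R$. Then
$$G_{\Phi,B}(t)=\operatorname{sgn}\det(u)\prod_jg_{\varphi_j}(\langle t,u_j\rangle),$$
$$\widehat\Phi(y)=\frac1{|\det u|}\prod_j\widehat\varphi_j(\langle y,u_j\rangle),\qquad \widehat G_{\Phi,B}(z)=\frac{\operatorname{sgn}\det(u)}{|\det u|}\prod_j\widehat{g_{\varphi_j}}(\langle z,w_j\rangle).$$
All the assertions now follow from the one-variable case. ∎

Tate's real local functional equation [T, §§2.4–2.5], applied in each variable, says the following. For a Schwartz function $G$ on $\mathbb R^n$ and $\tau\in\{0,1\}^n$, the function
$$\zeta_\tau(G,s)=\Gamma_\tau(s)^{-1}\int_{\mathbb R^n} G(t)\operatorname{sgn}(t)^\tau|t|^{s-1}\,dt$$
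extends to an entire function on $\mathbb C^n$, and
$$\zeta_\tau(G,s)=i^{|\tau|}\zeta_\tau(\widehat G,1-s). \tag{10}$$

By the duplication formula $\Gamma_{\mathbb R}(z)\Gamma_{\mathbb R}(z+1)=2(2\pi)^{-z}\Gamma(z)$, definition (1) reads
$$L_\sigma(s,\Phi,B)=2^n\,\Gamma_\sigma(s)^{-1}\,\zeta_{1-\sigma}(G_{\Phi,B},s). \tag{11}$$
Thus $L_\sigma$ is entire and vanishes whenever some $s_\mu+\sigma_\mu\in\{0,-2,-4,\dots\}$. By (7) and (10),
$$\Gamma_\sigma(s)L_\sigma(s,\Phi,B)=i^{-|\sigma|}\,\Gamma_\sigma(1-s)L_\sigma(1-s,\widehat\Phi,B^*). \tag{12}$$

## 5. Proof of Theorem B

We may assume $\Phi\ne0$. Since $\Phi$ is bounded, $|\varepsilon|^s$ has modulus $1$ for all $\varepsilon\in E$. By the unit theorem, all $\operatorname{Re}s_\mu$ are equal. The series in the theorem therefore converges absolutely, by comparison with the Dedekind zeta function.

Write $G=G_{\Phi,B}$, and put
$$X=\{x\in K:\Phi(x)\ne0\},\qquad Y=\{y\in K:\widehat\Phi(y)\ne0\}.$$
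Each of these sets is $E$-stable, lies in a lattice, and contains a coset of a lattice. Condition (P1) holds for $(\Phi,B)$ and, by Lemma 6, for $(\widehat\Phi,B^*)$. Hence **every pair in $X\times Y$ is admissible for $B$.**

Moreover, for each simple cone $\Lambda$ of $B$, the numbers $|\langle x,w_j\rangle|$ and $|\langle y,u_j\rangle|$ are bounded away from $0$ on $X\times Y$. By (4), there is $\delta>0$ such that
$$x\in X,\quad y\in Y,\quad\kappa_\Lambda(x,y)\ne0\quad\Longrightarrow\quad\langle x,y\rangle\ge\delta(\|x\|+\|y\|). \tag{13}$$

Let $t=ry$ with $r>0$ and $y\in Y$. By (8) and Proposition 5,
$$\begin{aligned}\sum_\varepsilon|\varepsilon|^sG(\varepsilon t)&=\sum_\varepsilon\sum_{x\in X}\Phi(\varepsilon x)\,\theta_B(x,\varepsilon t)\\&=\sum_{x\in X}\Phi(x)\sum_\varepsilon\theta_B(\varepsilon^{-1}x,\varepsilon t)=\sum_{x\in X}\Phi(x)\,\theta_0(x,t).\end{aligned}\tag{14}$$
The double sum converges absolutely, by (13) applied to the pairs $(x,\varepsilon y)$.

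The points $ry$ are dense in $\mathbb R^n$, because $Y$ contains a coset of a lattice. The first and last sums in (14) converge locally uniformly on $(\mathbb R^\times)^n$. Indeed, $G$ is a Schwartz function and $E\subset O$, while $\langle x,t\rangle=\sum|x_\mu t_\mu|$ whenever $\theta_0(x,t)\neq0$. These two sums are therefore continuous, and they agree on all of $(\mathbb R^\times)^n$.

Choose representatives for $X/E$. Since $\theta_0(\varepsilon x,t)=\theta_0(x,\varepsilon t)$, we obtain
$$\sum_\varepsilon|\varepsilon|^sG(\varepsilon t)=\sum_{x\in X/E}\Phi(x)\sum_\varepsilon|\varepsilon|^s\theta_0(x,\varepsilon t).$$
Multiply by $\operatorname{sgn}(t)^{1-\sigma}|t|^{s-1}$ and integrate over a measurable fundamental domain for $E$ in $(\mathbb R^\times)^n$. As $\mathrm N(\varepsilon)=1$, both sides unfold:
$$\begin{aligned}\int_{\mathbb R^n}G(t)\operatorname{sgn}(t)^{1-\sigma}|t|^{s-1}dt&=\sum_{x\in X/E}\Phi(x)\int_{\mathbb R^n}\theta_0(x,t)\operatorname{sgn}(t)^{1-\sigma}|t|^{s-1}dt\\&=\prod_\mu\frac{\Gamma(s_\mu)}{(2\pi)^{s_\mu}}\sum_{x\in X/E}\Phi(x)\operatorname{sgn}(x)^\sigma|x|^{-s}.\end{aligned}$$
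The same unfolding with absolute values justifies the interchanges. By (1), this proves the theorem. ∎

## 6. Proof of Theorem A

**Item 1.** The function $\Phi=\Phi_{\chi,f}$ is a product of local functions. Its factors at $\mathfrak p$ and $\mathfrak q$ are
$$\mathbf 1_{O_{\mathfrak p}}-p\,\mathbf 1_{\mathfrak pO_{\mathfrak p}}\qquad\text{and}\qquad\mathbf 1_{O_{\mathfrak q}}-\mathbf 1_{\mathfrak q^{-1}O_{\mathfrak q}}.$$
At the other places $v$ above $p$ or $q$, the factor is $\mathbf 1_{O_v}$. All $u_j$ and $w_j$ are units above $p$ and $q$.

If $\Phi(x)\ne0$, then Lemma 4(a) applies to the $q$-component of $xw_j$. This gives (P1).

For (P2), it suffices to show that the local integral over $a\in\mathbb Q_p$ vanishes. This is clear if the line $x+\mathbb Q_pu_j$ misses $O\otimes\mathbb Z_p$. Otherwise we may translate along the line so that $x\in O\otimes\mathbb Z_p$. Then $x+au_j$ is integral exactly for $a\in\mathbb Z_p$. It is divisible by $\mathfrak p$ for exactly one class of $a$ modulo $p$, because $O/\mathfrak p=\mathbb F_p$. The integral is thus $1-p\cdot p^{-1}=0$.

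Regularity for $D^*$ follows from (2) and Lemma 6.

**Items 2–4.** These follow from (11) and (12), evaluated at $s+h$, together with (2).

**Item 5.** Let $\mathfrak a$ be any fractional ideal and $x\in K^\times$. Since $\chi$ is trivial on $K^\times$,
$$\Phi_{\chi,\mathfrak a}(x)=\begin{cases}\operatorname{sgn}(x)^\sigma|x|^h\,\chi(x\mathfrak a)&\text{if }x\mathfrak a\text{ is integral and prime to }\mathfrak m,\\0&\text{otherwise.}\end{cases}$$
Take $s=(z,\dots,z)+h$ with $\operatorname{Re}z>1$. Then $\Phi_{\chi,\mathfrak a}(\varepsilon x)=|\varepsilon|^s\Phi_{\chi,\mathfrak a}(x)$ for $\varepsilon\in E$, and
$$\sum_{x\in K^\times/E}\Phi_{\chi,\mathfrak a}(x)\operatorname{sgn}(x)^\sigma|x|^{-s}=[O^\times:E]\;\mathrm N(\mathfrak a)^z\,L(z,\chi,[\mathfrak a]).$$
Both formulas extend linearly to the group ring, and they hold for $\chi^{-1}$ with $-h$ in place of $h$. Apply Theorem B to $(\Phi_{\chi,f},D)$ and to $(\Phi_{\chi^{-1},f'},D^*)$. This proves item 5 for $\operatorname{Re}z>1$, and item 2 supplies the continuation to all $z$.

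**Item 6.** If $\mathfrak p$ and $\mathfrak q$ are principal, every ideal in $f$ lies in $C$, and every ideal in $f'$ lies in $[\mathfrak{md}]C^{-1}$. ∎

## 7. Two consequences

**The version in the introduction of [H].** Let $\mathfrak b_i$ represent the ideal classes, and choose $\mathfrak p,\mathfrak q$ as in Theorem A for all the $\mathfrak b_i$ at once. The entire function
$$-\chi(\mathfrak q)\sum_i\mathrm N(\mathfrak q\mathfrak b_i)^{-(s_1+\dots+s_n)/n}\,F_{\chi,\gamma\mathfrak b_i,D}(s)$$
inherits the zeros and a functional equation term by term. By item 5, its diagonal is
$$-\chi(\mathfrak q)q^{-z}c(\gamma,z)L(z,\chi)=(1-\chi(\mathfrak p)p^{1-z})(1-\chi(\mathfrak q)q^{-z})\,L(z,\chi).$$

**Hecke's functional equation.** We have not used it, and it follows as in [H]. Choose $\mathfrak p,\mathfrak q$ principal, which is possible by Chebotarev's theorem. We have $c(f',1-z)=\mathrm N(\mathfrak{md})^{1-z}c(f,z)$, and this function is not identically zero. So items 3 and 6 give
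$$\Gamma_\sigma(z\cdot 1+h)L(z,\chi,C)=i^{-|\sigma|}k(\chi)\,\mathrm N(\mathfrak{md})^{1-z}\,\Gamma_\sigma((1-z)\cdot 1-h)\,L(1-z,\chi^{-1},[\mathfrak{md}]C^{-1}).$$
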